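\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RT}{\R\times\T}
\newcommand{\RZ}{\R\times\Z}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof for the cubic NLS on $\R\times\T$]{A short proof of global well-posedness for the cubic NLS on the waveguide $\R\times\T$ in $H^s$, $s>\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Chen-Song-Yang-Zhang-Zheng [arXiv:2411.10012]: the defocusing equation
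\[
i\partial_tu+\Delta_{\RT}u=|u|^2u
\]
is globally well-posed in $H^s(\RT)$ for $s>\frac12$, and for $\frac12<s<1$ the $H^s$ norm grows at most like $T^{\frac{s(1-s)}{4s-2}+}$. We use the $I$-method with a correction term, as in Colliander-Keel-Staffilani-Takaoka-Tao [Discrete Contin. Dyn. Syst. 21 (2008), 665--686]. The correction is chosen so that it and all the error terms are values of a single quadrilinear form, which we bound at a fixed time by the Cauchy-Schwarz inequality. The only space-time estimate needed is the Strichartz inequality on the line.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the Cauchy problem for the defocusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^2u,\qquad t\in\R,\quad z=(x,y)\in\RT,\\
u(0)=u_0\in H^s(\RT),
\end{cases}
\end{equation}
where $\T=\R/2\pi\Z$. Smooth solutions conserve
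\begin{align*}
\mbox{Mass: }&M(u)=\int_{\RT}|u|^2\,dz,\\
\mbox{Energy: }&E(u)=\int_{\RT}\Big(\frac12|\nabla u|^2+\frac14|u|^4\Big)dz.
\end{align*}
Takaoka-Tzvetkov \cite{TT} proved local well-posedness for all $s\ge0$. The conservation laws make the solutions global when $s\geq1$, but they give no direct control of the $H^s$ norm of data with infinite energy.

On $\R^2$, the first large data result in $H^s$ with $s<1$ is due to Bourgain \cite{Bo}. Colliander-Keel-Staffilani-Takaoka-Tao reached $s>\frac47$ with the $I$-method \cite{CKSTT1}, and then $s>\frac12$ by adding a correction term to the energy \cite{CKSTT2}. Dodson \cite{Do} settled the problem in $L^2(\R^2)$. On $\T^2$, Herr-Kwak \cite{HK} obtained all $s>0$ by combining Dodson's theorem with an inverse Strichartz inequality.

On $\RT$, Deng-Fan-Yang-Zhao-Zheng \cite{DFYZZ} treated $s>\frac35$. Takaoka \cite{Ta} adapted the method of \cite{CKSTT2} to the waveguide in order to bound the growth of higher Sobolev norms. Building on these works, Chen-Song-Yang-Zhang-Zheng \cite{CSYZZ} obtained the following theorem. Our purpose is to give a simpler proof of it.

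\begin{theorem}[\cite{CSYZZ}]\label{thm1}
The problem \eqref{NLS} is globally well-posed in $H^s(\RT)$ for every $s>\frac12$. If $\frac12<s<1$ and $\|u_0\|_{H^s}\le A$, then for every $\eps>0$,
\begin{equation}\label{growth}
\sup_{|t|\le T}\|u(t)\|_{H^s(\RT)}\le C(s,\eps,A)\,T^{\frac{s(1-s)}{4s-2}+\eps},\qquad T\ge1.
\end{equation}
\end{theorem}

\begin{remark}
On each interval $[-T,T]$, the solution is unique in $C_tH^s\cap L^4_tL^\infty_z$ and is a locally Lipschitz function of $u_0$. By \eqref{stri} below and the transfer principle, this class contains the Bourgain space $X^{s,b}$ for $b>\frac12$. The solutions are therefore the same as those in \cite{CSYZZ}.
\end{remark}

We now describe the proof. Fix $\frac12<s<1$ and $N\ge1$, and put $\lambda=N^{1-s}$. Instead of rescaling the waveguide, we use the norm
\begin{equation}\label{norm}
\|f\|_w=\|w\widehat f\|_{L^2(\RZ)},\qquad
w(\xi)^2=\lambda^2+\min\{|\xi|^2,\lambda^2|\xi|^{2s}\}.
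\end{equation}
Thus $\|f\|_w^2=\lambda^2\|f\|_{L^2}^2+\|\nabla If\|_{L^2}^2$, where the $I$-operator has symbol $\min\{1,(N/|\xi|)^{1-s}\}$. The modified energy is
\begin{equation}\label{EN}
E_N(u)=\frac12\|u\|_w^2+\frac14\|u\|_{L^4}^4 .
\end{equation}

Let $\Sigma$ be the set of parallelograms
\begin{equation}\label{param}
(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi,\ \xi+a,\ \xi+a+b,\ \xi+b),\qquad \xi,a,b\in\RZ,
\end{equation}
with the measure $d\xi\,da\,db$. This is also the product measure in any three of the four vertices. Put $h(\xi)=\max\{|\xi|^2-\lambda^2|\xi|^{2s},0\}$, and define on $\Sigma$
\begin{align*}
\Omega&=|\xi_1|^2-|\xi_2|^2+|\xi_3|^2-|\xi_4|^2=2a\cdot b,\\
\Psi&=h(\xi_1)-h(\xi_2)+h(\xi_3)-h(\xi_4).
\end{align*}
The time derivative of $E_N(u)$ is a multiple of the quartic form with symbol $\Psi$. A correction term with symbol $\Psi/\Omega$ would cancel it, but this symbol is singular on rectangles. In \cite{CKSTT2,CSYZZ}, the nearly resonant frequencies are cut out and the remaining symbol is bounded pointwise. Three estimates are then needed: one for the correction, one for a sextilinear error, and one for a resonant quadrilinear error. The last two are proved in Bourgain spaces. In \cite{CSYZZ} the resonant term also requires several angularly refined bilinear Strichartz estimates on rescaled waveguides.

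We make no such decomposition, and use the form
\begin{equation}\label{Q}
Q(f_1,f_2,f_3,f_4)=\frac1{(2\pi)^2}\int_\Sigma\frac{\Psi}{\Omega+i}\,
\widehat{f_1}(\xi_1)\overline{\widehat{f_2}(\xi_2)}\,\widehat{f_3}(\xi_3)\overline{\widehat{f_4}(\xi_4)}.
\end{equation}
Its symbol can be as large as $N^2$ at frequencies of size $N$. However, $|\Omega+i|^{-1}$ is almost integrable in $\Omega$, and the continuous frequency variable lets us use this.

\begin{proposition}[Quadrilinear estimate]\label{prop-Q}
For every $\eps>0$ and $f_1,\dots,f_4\in H^s(\RT)$, the integral \eqref{Q} converges absolutely, and
\begin{equation}\label{Qbound}
|Q(f_1,f_2,f_3,f_4)|\lesssim N^{-2+\eps}\prod_{j=1}^4\|f_j\|_w .
\end{equation}
\end{proposition}

This one bound replaces all three estimates. Indeed, writing $Q(u)=Q(u,u,u,u)$ and $F=|u|^2u$, we will see that smooth solutions satisfy
\begin{equation}\label{identity}
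\frac{d}{dt}\big(4E_N(u)-Q(u)\big)=Q(u)+2iQ(F,u,u,u)-2iQ(u,F,u,u).
\end{equation}
Since $\|F\|_w\lesssim\|u\|_{L^\infty}^2\|u\|_w$, this leads to the following almost conservation law.

\begin{proposition}[Energy increment]\label{prop-inc}
If $u\in C([0,T];H^3)$ solves \eqref{NLS}, then for every $\eps>0$,
\[
|E_N(u(T))-E_N(u(0))|\lesssim N^{-2+\eps}\sup_{0\le t\le T}\|u(t)\|_w^4\,
\Big(1+T+\int_0^T\|u(t)\|_{L^\infty}^2\,dt\Big).
\]
\end{proposition}

The last integral is controlled by the one-dimensional Strichartz inequality, and Theorem \ref{thm1} follows by a continuity argument.

\begin{remark}
Several ingredients come from earlier work. The corrected energy, the gain $N^{-2+}$ and the final iteration follow \cite{CKSTT2}, as they do in \cite{CSYZZ}. Moving a small denominator off the real axis is a standard device. Multilinear estimates at a fixed time, with a restriction on the size of the resonance function, are used systematically by Kwon-Oh-Yoon \cite{KOY} and Correia-Oliveira-Silva \cite{COS}. The pairing of perpendicular sectors in Lemma \ref{lem-lattice} is the idea behind the angularly refined estimates of \cite{CKSTT2,Ta,CSYZZ}, and that lemma is an elementary relative of the nonlinear Loomis-Whitney inequalities in \cite{BHT,KS}. Applying Euclidean Strichartz estimates to each periodic mode is the approach of Tzvetkov-Visciglia \cite{TV}, and the local theory follows Burq-G\'erard-Tzvetkov \cite{BGT}. What we add is the fixed-time bound \eqref{Qbound} and the reduction of the whole energy increment to it.
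\end{remark}

Section \ref{Pre} contains the basic properties of the norm \eqref{norm} and the local theory. In Section \ref{Main} we derive Proposition \ref{prop-inc} and Theorem \ref{thm1} from Proposition \ref{prop-Q}, which is proved in Section \ref{Four}.

\subsection{Notations}
The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the Sobolev exponents and on the small exponents $\eps,\delta$, but never on $N$. Other dependence is shown by a subscript. We write $\jp{a}=(1+|a|^2)^{1/2}$. Dyadic numbers are $1,2,4,\dots$. The frequency space $\RZ$, with points $\xi=(\mu,\eta)$, carries the product of Lebesgue and counting measure. The Fourier transform $\widehat f(\xi)=\frac1{2\pi}\int_{\RT}f(z)e^{-iz\cdot\xi}dz$ is unitary.

\section{Preliminaries}\label{Pre}
Besides the Sobolev embedding $H^{1/2}(\RT)\subset L^4(\RT)$, we quote two classical facts. The first is the Strichartz inequality on the line \cite[Theorem 2.3]{Tao},
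\begin{equation}\label{1D}
\|e^{it\partial_x^2}g\|_{L^4_tL^\infty_x(\R\times\R)}\lesssim\|g\|_{L^2(\R)}.
\end{equation}
The second is the product inequality
\begin{equation}\label{moser}
\|fg\|_{H^\sigma}\lesssim\|f\|_{L^\infty}\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_{L^\infty},\qquad\sigma\ge0.
\end{equation}
This is \cite[Lemma A.8]{Tao} on $\R^2$, and it passes to $\RT$ by a partition of unity in $y$.

\subsection{Properties of the weighted norm}
\begin{lemma}\label{lem-w}
Let $\frac12<s<1$. Uniformly in $N\ge1$,
\begin{gather}
\lambda^{1-s}\|f\|_{H^s}\le\|f\|_w\le\sqrt2\,\lambda\|f\|_{H^s},\label{compare}\\
\|e^{it\Delta}f\|_{L^4_t(\R;L^\infty_z)}\lesssim\lambda^{-1/2}\|f\|_w,\label{stri}\\
\big\||f|^2f\big\|_w\lesssim\|f\|_{L^\infty}^2\|f\|_w.\label{cubic}
\end{gather}
\end{lemma}

\begin{proof}
For $|\xi|\le N$ we have $w^2=\lambda^2+|\xi|^2\ge\max\{\lambda^2,\jp\xi^2\}\ge\lambda^{2-2s}\jp\xi^{2s}$. For $|\xi|>N$ we have $w^2=\lambda^2(1+|\xi|^{2s})\ge\lambda^2\jp{\xi}^{2s}$. Also $w^2\le2\lambda^2\jp\xi^{2s}$ everywhere. This proves \eqref{compare}.

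Since $2s>1$,
\[
\sum_{\eta\in\Z}w(0,\eta)^{-2}\le\sum_{\eta\in\Z}\frac1{\lambda^2+\eta^2}+\sum_{\eta\neq0}\frac1{\lambda^2|\eta|^{2s}}\lesssim\lambda^{-1}.
\]
Apply \eqref{1D} to each Fourier mode in $y$, and then use Cauchy-Schwarz and $w(0,\eta)\le w(\mu,\eta)$. This gives \eqref{stri}:
\[
\|e^{it\Delta}f\|_{L^4_tL^\infty_z}\lesssim\sum_{\eta\in\Z}\|\widehat f(\cdot,\eta)\|_{L^2(\R)}\lesssim\lambda^{-1/2}\|f\|_w.
\]

Finally, a rotation and a dilation in $\zeta\in\R^2$ show that
\[
\int_{|\zeta|\le1/N}\frac{|e^{i\zeta\cdot\xi}-1|^2}{|\zeta|^{2+2s}}\,d\zeta
=|\xi|^{2s}\int_{|\zeta|\le|\xi|/N}\frac{|e^{i\zeta_1}-1|^2}{|\zeta|^{2+2s}}\,d\zeta
\sim\min\{\lambda^{-2}|\xi|^2,|\xi|^{2s}\}.
\]
By Plancherel's theorem,
\[
\lambda^{-2}\|f\|_w^2\sim\|f\|_{L^2}^2+\int_{|\zeta|\le1/N}\frac{\|f(\cdot+\zeta)-f\|_{L^2}^2}{|\zeta|^{2+2s}}\,d\zeta .
\]
Now \eqref{cubic} follows, because $v\mapsto|v|^2v$ is $3r^2$-Lipschitz on the disc $|v|\le r$.
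\end{proof}

\subsection{The local well-posedness}
For a compact interval $J$, put $Y^\sigma(J)=C(J;H^\sigma)\cap L^4(J;L^\infty)$.

\begin{lemma}\label{lem-local}
Let $\sigma>\frac12$ and $u_0\in H^\sigma(\RT)$. Then \eqref{NLS} has a unique solution in $Y^\sigma([-\tau,\tau])$, where $\tau\sim(1+\|u_0\|_{H^\sigma})^{-4}$, and the solution map is Lipschitz on bounded sets. The maximal interval of existence is the same in $H^\sigma$ and in $H^{\sigma'}$ for $\frac12<\sigma'<\sigma$.
\end{lemma}

\begin{proof}
Take $N=1$ and $s\le\sigma$ in Lemma \ref{lem-w}. This gives $\|e^{it\Delta}f\|_{Y^\sigma}\lesssim\|f\|_{H^\sigma}$. By Minkowski's inequality, the Duhamel integral maps $L^1(J;H^\sigma)$ to $Y^\sigma(J)$. By \eqref{moser} and H\"older's inequality,
\[
\big\||u|^2u-|v|^2v\big\|_{L^1(J;H^\sigma)}\lesssim|J|^{1/2}\big(\|u\|_{Y^\sigma}+\|v\|_{Y^\sigma}\big)^2\|u-v\|_{Y^\sigma}.
\]
The contraction principle gives the first assertion. By \eqref{moser} and Gronwall's inequality,
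\[
\|u(t)\|_{H^\sigma}\le\|u_0\|_{H^\sigma}\exp\Big(C\Big|\int_0^t\|u(t')\|_{L^\infty}^2\,dt'\Big|\Big).
\]
The right-hand side is bounded on every compact interval on which the $H^{\sigma'}$ solution exists. This gives the second assertion.
\end{proof}

\section{The energy increment and proof of Theorem \ref{thm1}}\label{Main}
In this section we assume Proposition \ref{prop-Q}.

\subsection{The proof of Proposition \ref{prop-inc}}
We have $\partial_tu=i\Delta u-iF$, and both terms on the right lie in $C_tH^1$. Together with \eqref{Qbound}, this justifies the differentiations below, as well as the conservation of $M$ and $E$. For a symbol $m$ on $\Sigma$, write
\[
\Lambda(m)=\frac1{(2\pi)^2}\int_\Sigma m\,\widehat u(\xi_1)\overline{\widehat u(\xi_2)}\,\widehat u(\xi_3)\overline{\widehat u(\xi_4)},
\]
and put $h_j=h(\xi_j)$. Permuting the vertices gives
\[
\int h\widehat F\,\overline{\widehat u}\,d\xi=\Lambda(h_4)=\Lambda(h_2),\qquad
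\overline{\Lambda(h_4)}=\Lambda(h_1)=\Lambda(h_3).
\]
Since $E_N(u)=E(u)+\frac{\lambda^2}2M(u)-\frac12\int h|\widehat u|^2d\xi$, it follows that
\[
4\frac{d}{dt}E_N(u)=-2\frac{d}{dt}\int h|\widehat u|^2\,d\xi=2i\big(\Lambda(h_4)-\Lambda(h_1)\big)=-i\Lambda(\Psi).
\]
The form $Q$ is symmetric in $f_1,f_3$ and in $f_2,f_4$, so
\[
\frac{d}{dt}Q(u)=\Lambda\Big(\frac{-i\Omega\Psi}{\Omega+i}\Big)-2iQ(F,u,u,u)+2iQ(u,F,u,u).
\]
As $\frac{-i\Omega}{\Omega+i}=-i-\frac1{\Omega+i}$, the first term on the right equals $-i\Lambda(\Psi)-Q(u)$. Subtracting the two derivatives gives \eqref{identity}. Integrate \eqref{identity} over $[0,T]$, apply \eqref{Qbound} to every occurrence of $Q$, and use \eqref{cubic} for $F$. \qed

\subsection{The $L^2_tL^\infty_z$ estimate}
\begin{lemma}\label{lem-infty}
Let $u\in C([0,T];H^3)$ solve \eqref{NLS}, and suppose that $\|u(t)\|_w\le K\lambda$ on $[0,T]$. Then
\[
\int_0^T\|u(t)\|_{L^\infty}^2\,dt\lesssim_K1+\lambda^2T.
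\]
\end{lemma}

\begin{proof}
For $0\le t_0\le t\le T$, put $X(t)=\|u\|_{L^2([t_0,t];L^\infty)}$. By H\"older's inequality, Duhamel's formula, \eqref{stri} and \eqref{cubic},
\[
X(t)\lesssim(t-t_0)^{1/4}\lambda^{-1/2}\Big(\|u(t_0)\|_w+\int_{t_0}^t\|F\|_w\,dt'\Big)
\lesssim K\big(\lambda^2(t-t_0)\big)^{1/4}\big(1+X(t)^2\big).
\]
Hence $X\le\frac14(1+X^2)$ as long as $t-t_0\le cK^{-4}\lambda^{-2}$, with $c>0$ small. In this range $X$ is continuous, starts at $0$ and cannot equal $1$, so $X<1$. It remains to divide $[0,T]$ into $O_K(1+\lambda^2T)$ such intervals.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}
By Lemma \ref{lem-local} and time reversal, it suffices to treat $\frac12<s<1$ and positive times. Fix $T\ge1$ and $0<\eps<4s-2$.

Suppose first that $u_0\in H^3$ and $\|u_0\|_{H^s}\le A$. By \eqref{compare} and the Sobolev embedding, there is $K=K(A)\ge1$ such that
\[
E_N(u_0)\le\tfrac18K^2\lambda^2\qquad\text{for all }N\ge1.
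\]
In particular $\|u_0\|_w\le\frac12K\lambda$. Assume that $t\le T$, that the solution exists on $[0,t]$, and that $\|u\|_w\le K\lambda$ there. Proposition \ref{prop-inc} and Lemma \ref{lem-infty} give
\[
|E_N(u(t))-E_N(u_0)|\le C_1N^{-2+\eps}\lambda^6T=C_1\lambda^2\,TN^{-(4s-2-\eps)},
\]
where $C_1=C_1(s,\eps,A)\ge1$. Choose
\[
N=(8C_1T)^{\frac1{4s-2-\eps}}.
\]
Then $\|u(t)\|_w^2\le2E_N(u(t))\le\frac12K^2\lambda^2$, which improves the assumed bound. By continuity, \eqref{compare} and Lemma \ref{lem-local}, the solution exists on $[0,T]$ and satisfies $\|u\|_w\le K\lambda$ there. Using \eqref{compare} once more,
\begin{equation}\label{final}
\sup_{0\le t\le T}\|u(t)\|_{H^s}\le K\lambda^s=KN^{s(1-s)}\lesssim_A T^{\frac{s(1-s)}{4s-2-\eps}}.
\end{equation}

For general $u_0$ with $\|u_0\|_{H^s}\le A$, apply this to the truncations of $u_0$ to the frequencies $|\xi|\le k$. By Lemma \ref{lem-local}, the corresponding solutions converge to $u$ in $H^s$ as $k\to\infty$, on every compact interval on which $u$ exists. So $u$ obeys the bound \eqref{final} as long as it exists, and is therefore global. Since $\eps$ is arbitrarily small, \eqref{growth} follows. \qed

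\section{The proof of quadrilinear estimate}\label{Four}

\subsection{A convolution estimate for almost orthogonal frequencies}
We begin on the lattice $\Z^2$.

\begin{lemma}\label{lem-lattice}
Let $B,D$ be dyadic numbers with $D\le2B$, and let
\[
P_{B,D}=\big\{(p,q)\in\Z^2\times\Z^2:\ 0<|p|\le|q|,\ \ B\le|q|<2B,\ \ |p\cdot q|\le D|p|\big\}.
\]
Then for nonnegative $\phi,\psi,\chi\in\ell^2(\Z^2)$,
\[
\sum_{(p,q)\in P_{B,D}}\phi(p)\psi(q)\chi(p+q)\lesssim D\,\|\phi\|_{\ell^2}\|\psi\|_{\ell^2}\|\chi\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
Partition $\R^2\setminus\{0\}$ into $2B/D$ sectors $S_j$ of opening $\theta=\pi D/B$. Write $j\leftrightarrow k$ if $S_j\times S_k$ meets $P_{B,D}$. On $P_{B,D}$ we have $|\cos\angle(p,q)|\le D/B$, so the angle from $p$ to $q$ is $\pm\frac\pi2+O(\theta)$. Thus each $j$ is related to $O(1)$ values of $k$, and conversely.

Fix a unit vector $e\in S_j$, and let $(p,q)\in P_{B,D}$ with $p\in S_j$. Since $\big|p/|p|-e\big|\le\theta$, we have
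\[
|p-(p\cdot e)e|\le2B\theta\lesssim D,\qquad|q\cdot e|\le D+2B\theta\lesssim D.
\]
Hence $p=\big((p+q)\cdot e\big)e+O(D)$, and each value of $p+q$ is taken by $O(D^2)$ such pairs. By Cauchy-Schwarz, used first within each $S_j\times S_k$ and then over the related indices, the sum is at most a constant times
\[
\sum_{j\leftrightarrow k}\|\phi\|_{\ell^2(S_j)}\|\psi\|_{\ell^2(S_k)}\,D\|\chi\|_{\ell^2}
\lesssim D\,\|\phi\|_{\ell^2}\|\psi\|_{\ell^2}\|\chi\|_{\ell^2}.\qedhere
\]
\end{proof}

The next lemma says that on nearly rectangular parallelograms one gains the length of the shorter side, at the cost of a derivative at one vertex.

\begin{lemma}\label{lem-rect}
For $\delta>0$ and nonnegative $g_1,\dots,g_4\in L^2(\RZ)$,
\begin{equation}\label{rect}
\int_\Sigma\frac{\min\{|a|,|b|\}}{\jp{\xi_1}^{1+\delta}\jp{a\cdot b}^{1+\delta}\jp{|a|+|b|}^{\delta}}\prod_{j=1}^4g_j(\xi_j)\lesssim\prod_{j=1}^4\|g_j\|_{L^2}.
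\end{equation}
\end{lemma}

\begin{proof}
In \eqref{param}, write
\[
\xi=n+(\nu,0),\qquad a=p+(\alpha,0),\qquad b=q+(\beta,0),
\]
where $n$, $p=(p_1,p_2)$ and $q=(q_1,q_2)$ lie in $\Z^2$, and $\nu,\alpha,\beta\in[-\frac12,\frac12)$. This divides $\Sigma$ into cells indexed by $(n,p,q)$. By the symmetry $(a,g_2)\leftrightarrow(b,g_4)$, we need only consider cells with $|p|\le|q|$. Put
\[
G_j(n)=\Big(\int_{-3/2}^{3/2}g_j\big(n+(\nu,0)\big)^2d\nu\Big)^{1/2},\qquad\text{so that}\quad\|G_j\|_{\ell^2}=\sqrt3\,\|g_j\|_{L^2}.
\]

\textbf{Step 1: one cell.} Fix $(n,p,q)$ and let $k(\alpha,\beta)=\jp{a\cdot b}^{-1-\delta}$. Let $\gamma_1,\dots,\gamma_4$ be the restrictions of $g_1,\dots,g_4$ to the segments of length $3$ centered at $n$, $n+p$, $n+p+q$, $n+q$. We regard them as functions on $\R$ supported in $[-\frac32,\frac32]$. The integrals below are over $\nu\in\R$ and $|\alpha|,|\beta|\le\frac12$. By Cauchy-Schwarz and a translation in $\nu$,
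\begin{align*}
\mathcal I&:=\int k\,\gamma_1(\nu)\gamma_2(\nu+\alpha)\gamma_3(\nu+\alpha+\beta)\gamma_4(\nu+\beta)\\
&\le\Big(\int k\,\gamma_1(\nu)^2\gamma_4(\nu+\beta)^2\Big)^{1/2}\Big(\int k\,\gamma_2(\nu)^2\gamma_3(\nu+\beta)^2\Big)^{1/2}
\le\Big(\sup_\beta\int k\,d\alpha\Big)\prod_{j=1}^4\|\gamma_j\|_{L^2}.
\end{align*}
Pairing $\gamma_1$ with $\gamma_2$ instead exchanges the roles of $\alpha$ and $\beta$. Thus
\[
\mathcal I\le\kappa\prod_{j=1}^4\|\gamma_j\|_{L^2},\qquad
\kappa=\min\Big\{\sup_\beta\int k\,d\alpha,\ \sup_\alpha\int k\,d\beta\Big\}.
\]
We claim that
\begin{equation}\label{kappa}
\kappa\lesssim\frac1{\jp p+|p\cdot q|}.
\end{equation}
Let $\rho=1+|p_1|+|q_1|$. The function $a\cdot b$ is affine in $\alpha$, with slope of size $|q_1+\beta|\ge|q_1|/2$. It is also affine in $\beta$, with slope of size $|p_1+\alpha|\ge|p_1|/2$. Since $\jp{\cdot}^{-1-\delta}$ is bounded and integrable, $\kappa\lesssim1/\rho$. Moreover $|a\cdot b-p\cdot q|\le\rho/2$, so $k\le2/|p\cdot q|$ on the whole cell if $|p\cdot q|\ge\rho$. Hence $\kappa\lesssim(\rho+|p\cdot q|)^{-1}$ in all cases. Finally, since $|p|\le|q|$,
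\[
|p||q|\le|p\cdot q|+|p_1q_2-p_2q_1|\le|p\cdot q|+(|p_1|+|q_1|)|q|.
\]
Either $p=q=0$ or $|q|\ge1$, so $1+|p|\le\rho+|p\cdot q|$. This proves \eqref{kappa}.

\textbf{Step 2: summation.} By Step 1, the cells under consideration contribute to \eqref{rect} at most a constant times
\[
\sum_n\frac{G_1(n)}{\jp n^{1+\delta}}\sum_{|p|\le|q|}\frac{\jp p\jp q^{-\delta}}{\jp p+|p\cdot q|}\,G_2(n+p)G_3(n+p+q)G_4(n+q).
\]
Fix $n$, and put $\Pi=\|G_2\|_{\ell^2}\|G_3\|_{\ell^2}\|G_4\|_{\ell^2}$. The terms with $p=0$ contribute at most $\Pi$ to the inner sum, by Cauchy-Schwarz. If $p\ne0$, choose the dyadic $B$ with $B\le|q|<2B$, and the least dyadic $D$ with $|p\cdot q|\le D|p|$. Then $D\le2B$, the pair $(p,q)$ lies in $P_{B,D}$, and the fraction in the inner sum is $O(B^{-\delta}D^{-1})$. By Lemma \ref{lem-lattice}, these terms contribute at most a constant times
\[
\sum_{B\text{ dyadic}}\ \sum_{D\le2B\text{ dyadic}}B^{-\delta}\,\Pi\lesssim\Pi .
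\]
Since $\jp n^{-1-\delta}\in\ell^2(\Z^2)$, Cauchy-Schwarz in $n$ completes the proof.
\end{proof}

\subsection{The proof of Proposition \ref{prop-Q}}
We may assume that $\eps=4\delta\le4s-2$. With $g_j=w|\widehat{f_j}|$, it is enough to show that
\begin{equation}\label{goal}
\int_\Sigma W\prod_{j=1}^4g_j(\xi_j)\lesssim N^{-2+4\delta}\prod_{j=1}^4\|g_j\|_{L^2},\qquad
W=\frac{|\Psi|}{\jp\Omega\prod_{j=1}^4w(\xi_j)}.
\end{equation}
Both $W$ and the measure are invariant under cyclic permutations of the vertices and under $\xi_2\leftrightarrow\xi_4$. Also $h(\xi)=0$ for $|\xi|\le N$. We may therefore restrict the integral to the region
\[
|\xi_1|=\min_j|\xi_j|,\qquad|a|\le|b|,\qquad R:=\max_j|\xi_j|>N .
\]
There $|b|=|\xi_4-\xi_1|\le2|\xi_4|$, so $R\le|\xi_1|+2|b|\le5|\xi_4|$. Since $\xi_4=\xi_1-\xi_2+\xi_3$, we obtain
\begin{equation}\label{large}
|\xi_4|\sim\max\{|\xi_2|,|\xi_3|\}\sim R.
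\end{equation}

We first bound $\Psi$. The function $r\mapsto\max\{r-\lambda^2r^s,0\}$ vanishes on $[0,N^2]$ and has derivative $1-s(N^2/r)^{1-s}\in(0,1)$ for $r>N^2$. It is therefore $1$-Lipschitz. Put
\[
U=|\xi_2|^2-|\xi_1|^2,\qquad V=|\xi_3|^2-|\xi_4|^2.
\]
Then $0\le U\le2|a||\xi_2|$, $\Omega=V-U$ and $|\Psi|\le U+|V|$. The last sum equals $|\Omega|$ if $V\le0$, and equals $\Omega+2U$ if $V>0$. Hence
\begin{equation}\label{symbol}
|\Psi|\le|\Omega|+4|a||\xi_2|\,\mathbf 1_{\{|\xi_3|>|\xi_4|\}}.
\end{equation}

Next, $(N/R)^{2-2s}=\lambda^2R^{2s-2}\le1$, so \eqref{norm} gives $w(\xi)\ge(N/R)^{1-s}\jp\xi$ for $|\xi|\le R$. Combining this with \eqref{large} and \eqref{symbol}, we find
\[
W\lesssim\Big(\frac RN\Big)^{4-4s}\frac1{R^2\jp{\xi_1}}\Big(\frac1{\jp{\xi_2}}+\frac1{\jp{\xi_3}}+\frac{|a|}{\jp{a\cdot b}}\Big).
\]
Because $4\delta\le 4s-2$,
\[
(R/N)^{4-4s}R^{-2}=N^{-2}(N/R)^{4s-2}\le N^{-2+4\delta}R^{-4\delta}.
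\]
We distribute the factor $R^{-4\delta}$ using $\jp{\xi_j}\lesssim R$, $\jp{|a|+|b|}\lesssim R$ and $\jp{a\cdot b}\lesssim R^2$:
\[
W\lesssim\frac{N^{-2+4\delta}}{\jp{\xi_1}^{1+\delta}}\Big(\frac1{\jp{\xi_2}^{1+\delta}}+\frac1{\jp{\xi_3}^{1+\delta}}+\frac{\min\{|a|,|b|\}}{\jp{a\cdot b}^{1+\delta}\jp{|a|+|b|}^\delta}\Big).
\]
Lemma \ref{lem-rect} handles the third term. For the first, fix $\xi_1,\xi_2$ and apply Cauchy-Schwarz in $\xi_3$. Since $\jp\xi^{-1-\delta}\in L^2(\RZ)$,
\[
\int_\Sigma\frac{\prod_{j=1}^4g_j(\xi_j)}{\jp{\xi_1}^{1+\delta}\jp{\xi_2}^{1+\delta}}
\le\big\|\jp\xi^{-1-\delta}g_1\big\|_{L^1}\big\|\jp\xi^{-1-\delta}g_2\big\|_{L^1}\|g_3\|_{L^2}\|g_4\|_{L^2}
\lesssim\prod_{j=1}^4\|g_j\|_{L^2}.
\]
The second term is treated in the same way, with $\xi_1,\xi_3$ fixed. This proves \eqref{goal}, and completes the proof of Proposition \ref{prop-Q} and of Theorem \ref{thm1}. \qed

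\end{document}
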